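\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\sO}{\mathcal O}
\newcommand{\gS}{\mathfrak S}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\VW}{VW}
\DeclareMathOperator{\vw}{vw}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}

\title{Small deformations and S-duality for K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
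We give a simpler proof of the S-duality formula for the $\SU(r)/\zz_r$-Vafa-Witten invariants of K3 surfaces in prime rank, due to Jiang and Jiang-Kool. Like theirs, it takes the $\SU(r)$ partition function with trivial determinant from Tanaka-Thomas. The contribution of every nontrivial $\mu_r$-gerbe is computed directly, by two arbitrarily small deformations of the surface and Serre duality on curves. This replaces Yoshioka's theorem on the deformation type of moduli spaces of twisted sheaves.
\end{abstract}

\maketitle

\section{Introduction}

S-duality \cite{VW} predicts that $\tau\mapsto-1/\tau$ exchanges the partition functions of the gauge groups $\SU(r)$ and $\SU(r)/\zz_r$. Jiang \cite{J} defined the second by counting twisted sheaves on $\mu_r$-gerbes, and obtained the predicted formula for K3 surfaces in prime rank. The purpose of this paper is to carry out that count by elementary means.

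\subsection{The two partition functions}

Let $S$ be a complex projective K3 surface and $r$ a prime. Put $\Lambda=H^2(S,\zz)$, $q=e^{2\pi i\tau}$ and $\zeta=e^{2\pi i/r}$. By G\"ottsche's formula \cite{Go},
\begin{equation}\label{eq_Gottsche}
G(q):=\eta(q)^{-24}=\sum_{n\geq0}e(\Hilb^n(S))\,q^{n-1}.
\end{equation}
The group $H^2(S,\mu_r)=\Lambda/r\Lambda$ classifies the $\mu_r$-gerbes $\gS_g\to S$. It carries the quadratic form $Q(g)=\xi^2/2 \bmod r$, where $\xi\in\Lambda$ is any lift of $g$. Let
$$Z_g(q)=\sum_c\VW_g(c)\,q^c$$
be the series of Vafa-Witten invariants of $\gS_g$-twisted Higgs sheaves of rank $r$, trivial determinant and second Chern class $c\in\qq$, for generic polarizations (see \S\ref{subsec_VW}). The series $Z_0$ is the $\SU(r)$ partition function, and Tanaka-Thomas \cite[Theorem 1.7]{TT} proved that
\begin{equation}\label{eq_TT}
Z_0(q)=\frac1{r^2}q^rG(q^r)+\frac1rq^r\sum_{m=0}^{r-1}G(\zeta^mq^{\frac1r}).
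\end{equation}

\begin{defn}[\cite{VW}, \cite{J}, \cite{JK}]
For $h\in H^2(S,\mu_r)$, the $\SU(r)/\zz_r$ partition function is
$$\widehat Z_h(q):=\sum_{g\in H^2(S,\mu_r)}\zeta^{g\cdot h}Z_g(q).$$
\end{defn}

\subsection{S-duality for K3 surfaces}

\begin{thm}[proved in \S\ref{subsec_proof}]\label{thm_main}
Let $S$ be a complex projective K3 surface and $r$ a prime.
\begin{enumerate}
\item For every $g\neq0$,
$$Z_g(q)=\frac1rq^r\sum_{m=0}^{r-1}\zeta^{-mQ(g)}G(\zeta^mq^{\frac1r}).$$
\item We have
$$\widehat Z_0(q)=\frac1{r^2}q^rG(q^r)+q^r\Big(r^{21}G(q^{\frac1r})+r^{10}\sum_{m=1}^{r-1}G(\zeta^mq^{\frac1r})\Big).$$
\item For every $h$,
$$(q^{-r}Z_h)(-1/\tau)=r^{-11}\tau^{-12}\,(q^{-r}\widehat Z_h)(\tau).$$
\end{enumerate}
\end{thm}

Part (2) is the main formula of \cite{J}. It is stated there for a series $Z'$, which we identify with $\widehat Z_0$ in \S\ref{subsec_Zprime}. Part (3) is S-duality in the form of \cite{JK}. Dividing the $\SU(r)$ side by the order of the centre, as in \cite{VW}, turns the factor into $(r\tau/i)^{-e(S)/2}$. The separate result of \cite{J} on the projective plane is not discussed here.

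\subsection{Method and earlier work}

The geometric content of the theorem is that, for $g\neq0$, the moduli space of twisted sheaves has the Euler number of a Hilbert scheme of points. For gerbes with nonzero Brauer class, \cite{J} and \cite{JK} use the period-index theorem and Yoshioka's theorem \cite[Theorem 3.16]{Y2} that the two spaces are deformation equivalent. That theorem rests on the global moduli theory of polarized K3 surfaces and on its untwisted version. Proofs of the latter use birational hyperk\"ahler geometry, Fourier-Mukai transforms or Bridgeland stability; see \cite{Bo} and its references. For the remaining nontrivial gerbes, \cite{J} and \cite{JK} appeal to sheaf counting on $S\times\cc$ \cite{MT}. The extension to all ranks in \cite{JT} also needs a twisted multiple cover formula.

We treat all $g\neq0$ together and use none of these results. There are two steps.
\begin{enumerate}
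\item Two small deformations, provided by the local Torelli theorem, turn the moduli space of dimension $2n$ into a space $M(r,1)$. Here $M(a,b)$ parametrizes ordinary stable sheaves with Mukai vector $(a,L,b)$ on a K3 surface with Picard group $\zz L$.
\item Dividing a sheaf of rank $a$ by $a$ sections gives a sheaf on a curve. Serre duality for such sheaves yields $e(M(a,b))=e(M(b,a))$. Finally, $M(1,r)$ is the Hilbert scheme of $n$ points.
\end{enumerate}
We never need to know beforehand that a moduli space is nonempty or irreducible. Besides \eqref{eq_Gottsche}, the geometric inputs for part (1) are the foundational facts listed in \S\ref{sec_prelim}. Formula \eqref{eq_TT} enters only in parts (2) and (3), as the $\SU(r)$ side of the duality. It is a deep result, quoted in the same role in \cite{J} and \cite{JK}, and we do not simplify its proof.

Several ideas are borrowed. G\"ottsche-Huybrechts \cite{GH} deformed to Picard number one and compared with a Hilbert scheme stratum by stratum, for untwisted sheaves of rank two. Removing the Brauer class by a deformation is due to Yoshioka \cite{Y2}, and is done for more general surfaces in \cite{BGJK}. Step (2) is the Euler number version of the Brill-Noether duality of Markman \cite{Ma} and Yoshioka \cite{Y1}, and our proof is extracted from the method of Kawai-Yoshioka \cite{KY}. The final summation follows \cite{VW}, \cite{LL}. What we add is Lemma \ref{lem_lattice}. It reaches the Mukai vector $(r,L,1)$ arbitrarily close to the given surface and without crossing a wall, so that this one elementary duality is enough.

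\subsection{Outline}
In \S\ref{sec_prelim} we collect the standard facts that we use. Steps (1) and (2) are carried out in \S\ref{sec_deform} and \S\ref{sec_rank_one}. In \S\ref{sec_S} we prove Theorem \ref{thm_main} and compare it with the formulation in \cite{J}.

\subsection{Convention}
We work over $\cc$. We write $e(-)$ for the topological Euler number and $\chi(-)$ for the Euler characteristic of a sheaf. Line bundles are identified with their classes in $\Lambda$. For torsion free sheaves, stability means slope stability unless we say otherwise.

\section{Preliminaries on K3 surfaces and twisted sheaves}\label{sec_prelim}

\subsection{K3 surfaces}\label{subsec_K3}

The following can be found in \cite[Chapters 1, 5, 6, 8, 14]{Hu}. The lattice $\Lambda$ is isomorphic to $U^{\oplus3}\oplus E_8(-1)^{\oplus2}$, and two primitive vectors of the same square differ by an isometry. The period of $S$ is an oriented positive definite plane $P\subset\Lambda_\rr$, and $\Pic(S)=\Lambda\cap P^\perp$. The ample cone is a connected component of the complement, in the positive cone, of the hyperplanes orthogonal to the $(-2)$-classes of $\Pic(S)$.

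For an ample class $H$, let $\mathcal D_H$ be the manifold of oriented positive planes in $H^\perp\subset\Lambda_\rr$. By the local Torelli theorem, $(S,H)$ is a fibre of a polarized family over a smooth variety whose local period map to $\mathcal D_H$ is open.

\subsection{Twisted sheaves and walls}\label{subsec_walls}

A twisted sheaf is a coherent sheaf on $\gS_g$ on which $\mu_r$ acts with weight one \cite{Li}. Fix $g\neq0$ and $c\in\qq$, and consider torsion free twisted sheaves of rank $r$ with trivial determinant and $c_2=c$. We call a polarization $H$ \emph{generic} if all the $H$-semistable ones are $H$-stable. We then write $M_H(S,g,c)$ for their coarse moduli space.

If $g$ is not in the image of $\Pic(S)$, the gerbe is called \emph{optimal}. It carries no twisted line bundle. It therefore carries no twisted sheaf of rank prime to $r$, since a power of the determinant would be one. So every $H$ is generic.

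If $g=L\bmod r$ with $L\in\Pic(S)$, the gerbe is called \emph{essentially trivial}. It carries a twisted line bundle $R$ with $R^{\otimes r}\cong L^{-1}$ (this fixes a sign convention). The functor $F\mapsto F\otimes R$ preserves stability, and identifies our twisted sheaves with the torsion free sheaves $F$ on $S$ such that
\begin{equation}\label{eq_untwist}
\rk F=r,\qquad c_1(F)=L,\qquad c_2(F)=c+\tfrac{r-1}{2r}L^2.
\end{equation}
A \emph{wall} is a hyperplane $D^\perp$ with $0\neq D\in\Pic(S)$ and $D^2\geq-r^3c/2$. Walls are locally finite in the ample cone. If $F'\subset F$ makes $F$ strictly $H$-semistable, then $D=rc_1(F')-\rk(F')L$ is nonzero modulo $r$, and by Bogomolov's inequality it defines a wall through $H$. Consequently, if a segment $[H,H']$ in the ample cone meets no wall, then $H$ and $H'$ are generic and $M_H(S,g,c)=M_{H'}(S,g,c)$. See \cite[\S4.C]{HL}.

\subsection{Moduli spaces in families}

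Take a polarized family of K3 surfaces over a smooth affine variety $B$, with a $\mu_r$-gerbe on its total space. The Gieseker semistable twisted sheaves on the fibres with invariants $(r,0,c)$ have a coarse moduli scheme which is projective over $B$. Indeed, by Gabber's theorem \cite[\S4.2]{CS} they are modules over an Azumaya algebra, so \cite[Theorem 4.7]{Si} applies; see also \cite{Li}, \cite{Y2}.

At a stable sheaf $E$, the trace-free obstruction space $\Ext^2(E,E)_0=\Hom(E,E)_0^*$ vanishes. So, as in \cite{Mu}, the moduli scheme is smooth over $B$ at $E$, of relative dimension
\begin{equation}\label{eq_dim}
2-\chi(E,E)=2n,\qquad\text{where}\quad c=r+\frac{n-1}r.
\end{equation}

\begin{lem}\label{lem_local}
Let $H$ be generic for $(S,g,c)$. The period of $S$ has an open neighbourhood $\Omega\subset\mathcal D_H$ with the following property. Each $P\in\Omega$ is the period of a K3 surface $S_P$, with $H^2(S_P,\zz)=\Lambda$, on which $H$ is ample. If $H$ is generic on $S_P$, then $M_H(S_P,g,c)$ is diffeomorphic to $M_H(S,g,c)$.
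\end{lem}

\begin{proof}
Take the family of \S\ref{subsec_K3}. By proper base change, $g$ extends over an affine \'etale neighbourhood of the base point. The central fibre of the relative moduli scheme consists of stable sheaves. So this scheme is smooth and proper over a neighbourhood of the base point, and Ehresmann's theorem applies. This includes the case of empty fibres.
\end{proof}

\subsection{Twisted Vafa-Witten invariants}\label{subsec_VW}

These invariants count Gieseker semistable pairs $(E,\phi)$ with $\phi\colon E\to E\otimes K_S$ trace free, either by virtual localization ($\VW$) or with the Behrend function ($\vw$); see \cite{TT}, \cite{J}. We normalize them as in \cite{TT} and \cite{JK}, using coarse moduli spaces of stable pairs.

Let $g\neq0$, and choose $H$ generic for $(S,g,c)$. Since $K_S$ is trivial, $\phi$ preserves the Harder-Narasimhan filtration of $E$. So $E$ is semistable, hence stable, hence simple, and $\phi=0$. The moduli space of pairs is therefore $M=M_H(S,g,c)$. It is smooth and projective of even dimension, and its obstruction bundle is $T^*_M$. Thus
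\begin{equation}\label{eq_VW}
\VW_g(c)=\vw_g(c)=e(M_H(S,g,c)).
\end{equation}

\section{Deformation to Picard number one}\label{sec_deform}

\subsection{A lift of the gerbe class}

\begin{lem}\label{lem_lattice}
Let $H$ be ample, $\Omega\subset\mathcal D_H$ a nonempty open set and $K>0$. Let $g\neq0$, and let $d$ be a positive integer with $d\equiv Q(g)\bmod r$. Then $g$ has a primitive lift $L\in\Lambda\setminus\qq H$, with $L^2=2d$ and $H\cdot L>0$, such that:
\begin{enumerate}
\item $L$ is orthogonal to some $P\in\Omega$;
\item if $0\neq D\in\Lambda\cap(\qq H+\qq L)$ is orthogonal to a point of $[H,L]$, then $D^2<-K$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\mathrm{SL}_{22}(\zz)$ is transitive on nonzero vectors modulo $r$, the class $g$ has a primitive lift. By \S\ref{subsec_K3} we can write it as $e_1+d_0f_1$, where $(e_1,f_1)$ and $(e_2,f_2)$ are standard bases of two orthogonal copies of $U$. As $d_0\equiv d\bmod r$, both $e_1+df_1$ and $e_1+df_1+re_2$ are primitive lifts of square $2d$. Let $\xi$ be one of them which is not proportional to $H$. We will move $\xi$ far away by an Eichler transvection.

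Let $C$ be the set of $u\in\Lambda_\rr\setminus\rr H$ orthogonal to some $P\in\Omega$. It is stable under $\rr^*$. Since $P^\perp$ has signature $(1,19)$, the set $C$ contains isotropic vectors, and the plane $\langle H,u\rangle$ is nondegenerate for $u\in C$. It follows that $C$ is open: for $u'$ near $u$, project $P$ orthogonally to $\langle H,u'\rangle^\perp$.

The quadric $u^2=0$ has a rational point, so its rational points are dense among its real points. Hence there is an isotropic $u\in C\cap\Lambda$, outside the span of $H$ and $\xi$, with $a:=\xi\cdot u\neq0$ and $H\cdot u\neq0$. The lattice $\langle\xi,u\rangle^\perp$ has signature $(2,18)$. So it contains a vector $x$, outside the span of $H,\xi,u$, with $a(H\cdot u)x^2<0$. For $t\in r\zz$ put
$$L=\xi+at\,x-at^2\,\frac{x^2}2\,u.$$
Then $L$ lifts $g$ and $L^2=2d$. A prime dividing $L$ would divide $L\cdot u=a$, and hence $\xi$. So $L$ is primitive. As $t\to\infty$, the vector $L/t^2$ tends to a nonzero multiple of $u$, and $k:=H\cdot L\to+\infty$. In particular $L\in C$ for large $t$, which gives (1).

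For (2), let $I$ be the index of $\zz H\oplus\zz\xi\oplus\zz u\oplus\zz x$ in its saturation. It does not depend on $t$. Write $ID=\alpha H-\beta L$. The coefficients of $H$ and $\xi$ show that $\alpha,\beta\in\zz$. Both $H$ and $L$ pair positively with every point of $[H,L]$, so after changing the sign of $D$ we have $\alpha,\beta\geq1$. Once $k>\max(H^2,2d)$, we get
$$ID\cdot(L-H)=\alpha(k-H^2)+\beta(k-2d)\geq2k-H^2-2d>0.$$
As $D$ vanishes somewhere on the segment, $D\cdot H\leq0\leq D\cdot L$. Therefore
$$-I^2D^2=\beta\,ID\cdot L-\alpha\,ID\cdot H\geq ID\cdot(L-H)\geq2k-H^2-2d,$$
and the right side exceeds $I^2K$ for large $t$.
\end{proof}

\subsection{Two small deformations}

\begin{prop}\label{prop_reduce}
Let $g\neq0$, let $H$ be generic for $(S,g,c)$, and let $d$ be a positive integer with $d\equiv Q(g)\bmod r$. There is a K3 surface $S''$ with $\Pic(S'')=\zz L$, $L$ ample and $L^2=2d$, such that $M_H(S,g,c)$ is diffeomorphic to the moduli space of stable sheaves on $S''$ satisfying \eqref{eq_untwist}.
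\end{prop}

\begin{proof}
Take $\Omega$ from Lemma \ref{lem_local}, and then $L$ from Lemma \ref{lem_lattice} with $K=\max(2,r^3c/2)$. Put $N=\Lambda\cap(\qq H+\qq L)$. The planes in $\Omega$ orthogonal to $L$ form a nonempty open set of planes in $N_\rr^\perp$. For a very general such $P$, the surface $S'=S_P$ has Picard group $N$.

On $S'$ the class $H$ is ample and the gerbe is essentially trivial. By Lemma \ref{lem_lattice}(2), the segment $[H,L]$ meets no hyperplane orthogonal to a $(-2)$-class of $N$, and no wall. So $L$ is ample, both $H$ and $L$ are generic, and $M_H(S,g,c)$ is diffeomorphic to
$$M_H(S',g,c)=M_L(S',g,c).$$
Now apply Lemma \ref{lem_local} to $(S',L)$. Since $L$ is primitive, a very general nearby surface $S''$ has Picard group $\zz L$. No wall meets its ample cone, so $L$ is generic there too.
\end{proof}

\section{Stable sheaves in Picard number one}\label{sec_rank_one}

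In this section $S$ is a K3 surface with $\Pic(S)=\zz L$ and $L$ ample. A sheaf has \emph{degree} $k$ if its first Chern class is $kL$. For integers $a\geq0$ and $b$, let $M(a,b)$ be the moduli space of stable sheaves with rank $a$, degree $1$ and $\chi=a+b$. For $a=0$ every pure sheaf with these invariants is stable, because the curves in $|L|$ are integral.

\subsection{Adding and removing sections}

A sheaf $E$ of degree $1$ is stable if and only if
\begin{itemize}
\item[(i)] $E$ has no nonzero subsheaf of dimension zero, and
\item[(ii)] every nonzero torsion free quotient of $E$ has positive degree.
\end{itemize}
These conditions are clearly necessary, and in rank zero they say that $E$ is pure. In positive rank, (ii) forces the torsion of $E$ to have degree zero, so it vanishes by (i). Then (ii) says that proper saturated subsheaves have degree at most $0$, which gives stability. Note also that (ii) implies $H^2(E)=\Hom(E,\sO)^*=0$.

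\begin{lem}\label{lem_sections}
Let $E$ and $F$ be sheaves of degree $1$.
\begin{enumerate}
\item If $F$ is stable, $V\subset H^0(F)$ and $\dim V\leq\rk F$, then $V\otimes\sO\to F$ is injective with stable cokernel.
\item If $E$ is stable and $0\to V\otimes\sO\to F\to E\to0$ is an extension whose classifying map $V^*\to\Ext^1(E,\sO)$ is injective, then $F$ is stable.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By induction we may assume $\dim V=1$. Then $\sO\to F$ is injective, as $F$ is torsion free. The cokernel inherits (ii) from $F$. It satisfies (i) because $\Hom(\sO_p,F)=\Ext^1(\sO_p,\sO)=0$ for each point $p$.

(2) Condition (i) is clear. If (ii) fails, then $F$ has a stable torsion free quotient $T$ of degree at most $0$. This is not a quotient of $E$, so $V\otimes\sO\to T$ is nonzero. A stable torsion free sheaf of degree at most $0$ with a nonzero section is $\sO$. Thus a nonzero element of $V^*$ extends to a map $F\to\sO$. It then lies in the kernel of the classifying map, a contradiction.
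\end{proof}

\subsection{Symmetry of Euler numbers}

\begin{prop}\label{prop_symmetry}
For $a,b\geq0$ we have $e(M(a,b))=e(M(b,a))$.
\end{prop}

\begin{proof}
Let $M_j(a,b)\subset M(a,b)$ be the reduced locally closed subscheme where $h^1=j$. We first show that
\begin{equation}\label{eq_strata}
e(M_j(a,b))=\binom{a+b+2j}{j}\,e(M_0(a+j,b+j))
\end{equation}
whenever $a,j\geq0$ and $b+j\geq0$.

For an extension $0\to V\otimes\sO\to F\to E\to0$ with $E$ stable, there is an exact sequence
\begin{equation}\label{eq_les}
0\to H^1(F)\to H^1(E)\to V\otimes H^2(\sO)\to H^2(F)\to0,
\end{equation}
whose middle map is Serre dual to the classifying map. Given $E\in M_j(a,b)$, take the universal extension, for which this map is bijective. Lemma \ref{lem_sections}(2) and \eqref{eq_les} give $F\in M_0(a+j,b+j)$. The groups $\Ext^i(E,\sO)$ have constant dimension on the stratum, so this construction works in families and defines a morphism
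$$M_j(a,b)\to M_0(a+j,b+j).$$
Conversely, take $F$ in the target and a $j$-dimensional subspace $V\subset H^0(F)$. By Lemma \ref{lem_sections}(1) and \eqref{eq_les}, the quotient $E=F/(V\otimes\sO)$ lies in $M_j(a,b)$ and has universal extension $F$. The universal extension is unique and $F$ is simple, so $E$ determines $V$. The fibre over $F$ is thus the bijective image of the Grassmannian of $j$-planes in $H^0(F)\cong\cc^{a+b+2j}$. This proves \eqref{eq_strata}.

Now let $a,b\geq0$. The functor $A\mapsto A^D=\mathcal Ext^1(A,\sO)$ is an involution on flat families of pure one-dimensional sheaves. It preserves $c_1$, and $H^i(A^D)=H^{1-i}(A)^*$. So it identifies $M_a(0,b-a)$, where $(h^0,h^1)=(b,a)$, with $M_b(0,a-b)$. Applying \eqref{eq_strata} to these two spaces gives
$$\binom{a+b}{a}e(M_0(a,b))=\binom{a+b}{b}e(M_0(b,a)).$$
Hence $e(M_0(a,b))=e(M_0(b,a))$ for all $a,b\geq0$. The right side of \eqref{eq_strata} is therefore symmetric in $a$ and $b$, and summing over $j$ finishes the proof.
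\end{proof}

\section{The S-duality formula}\label{sec_S}

We return to an arbitrary projective K3 surface $S$.

\subsection{Invariants of the nontrivial gerbes}

\begin{thm}\label{thm_Euler}
Let $g\neq0$, write $c=r+\frac{n-1}r$, and let $H$ be generic. If $n$ is a nonnegative integer with $n-1\equiv Q(g)\bmod r$, then
$$e(M_H(S,g,c))=e(\Hilb^n(S)).$$
Otherwise $M_H(S,g,c)$ is empty.
\end{thm}

\begin{proof}
If the space is nonempty, then $n\geq0$ by \eqref{eq_dim}. Proposition \ref{prop_reduce}, for any admissible $d$, shows that $c+\frac{r-1}rd$ is the second Chern class of an ordinary sheaf. So it is an integer, which means that $n-1\in d+r\zz$.

Now suppose that $n$ satisfies these conditions, and apply Proposition \ref{prop_reduce} with $d=n+r-1>0$. The sheaves \eqref{eq_untwist} on $S''$ have $c_2=d+r-1$ and $\chi=2r+d-c_2=r+1$. Hence
$$e(M_H(S,g,c))=e(M(r,1))=e(M(1,r))$$
by Proposition \ref{prop_symmetry}. The space $M(1,r)$ parametrizes the sheaves $I_W\otimes L$, where $W\subset S''$ has length $(d+2)-(r+1)=n$. So it is $\Hilb^n(S'')$, which has the same Euler number as $\Hilb^n(S)$ by \eqref{eq_Gottsche}.
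\end{proof}

\subsection{The sum over gerbes}

For $1\leq m\leq r-1$, define $1\leq m'\leq r-1$ by $mm'\equiv-1\bmod r$.

\begin{lem}\label{lem_Gauss}
We have $\sum_g\zeta^{g\cdot h-mQ(g)}=r^{11}\zeta^{-m'Q(h)}$.
\end{lem}

\begin{proof}
The substitution $g\mapsto g-m'h$ turns the exponent into $-mQ(g)-m'Q(h)$, so we may assume $h=0$. The sum then factors over the summands of $\Lambda$. Each $U$ contributes $\sum_{x,y}\zeta^{-mxy}=r$. Let $\gamma$ be the contribution of $E_8(-1)$. By unimodularity,
$$|\gamma|^2=\sum_y\zeta^{-mQ(y)}\sum_x\zeta^{-m\,x\cdot y}=r^8.$$
Moreover $\gamma$ is real. This is clear for $r=2$. For odd $r$, the rank $8$ forms $Q$ and $-Q$ over $\mathbb F_r$ have the same discriminant, so they are isomorphic. The sum is therefore $r^3\gamma^2=r^{11}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}\label{subsec_proof}

By \eqref{eq_VW} and Theorem \ref{thm_Euler}, for $g\neq0$ we have
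$$Z_g(q)=q^r\sum_{n-1\equiv Q(g)}e(\Hilb^n(S))\,q^{\frac{n-1}r}.$$
This is (1), by \eqref{eq_Gottsche}.

Write $G_\infty=G(q^r)$ and $G_m=G(\zeta^mq^{1/r})$. Together with \eqref{eq_TT}, part (1) gives, for all $h$,
\begin{equation}\label{eq_Z}
q^{-r}Z_h=\frac{\delta_{h,0}}{r^2}G_\infty+\frac1rG_0+\frac1r\sum_{m=1}^{r-1}\zeta^{-mQ(h)}G_m.
\end{equation}
By Lemma \ref{lem_Gauss} and the identity $\sum_g\zeta^{g\cdot h}=r^{22}\delta_{h,0}$,
\begin{equation}\label{eq_Zhat}
q^{-r}\widehat Z_h=\frac1{r^2}G_\infty+r^{21}\delta_{h,0}G_0+r^{10}\sum_{m=1}^{r-1}\zeta^{-m'Q(h)}G_m.
\end{equation}
The case $h=0$ is (2).

Finally, $\eta^{-24}$ is modular of weight $-12$ for $\mathrm{SL}_2(\zz)$. Hence
$$G_\infty(-\tfrac1\tau)=r^{12}\tau^{-12}G_0(\tau),\qquad G_0(-\tfrac1\tau)=r^{-12}\tau^{-12}G_\infty(\tau),\qquad G_m(-\tfrac1\tau)=\tau^{-12}G_{m'}(\tau)$$
for $1\leq m\leq r-1$. The last identity comes from the matrix
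$\left(\begin{smallmatrix}m&-(mm'+1)/r\\ r&-m'\end{smallmatrix}\right)$,
which sends $(\tau+m')/r$ to $(m-1/\tau)/r$. Substituting into \eqref{eq_Z} gives $r^{-11}\tau^{-12}$ times \eqref{eq_Zhat}, which is (3). \qed

\subsection{The formulation by optimal gerbes}\label{subsec_Zprime}

In \cite{J} the formula is written using only $Z_0$ and optimal gerbes. Their invariants are taken on the moduli stack, which is a $\mu_r$-gerbe over $M_H(S,g,c)$, so they equal $\frac1r\vw_g(c)$. They are summed over all $c\in\frac1r\zz$.

By Theorem \ref{thm_Euler}, a single gerbe supports only one coset of $\zz$ in $\frac1r\zz$. So the coefficient of $q^c$ has to be read as
$$\vw_{\rm opt}(c):=\tfrac1r\vw_g(c)\qquad\text{for an optimal $g$ with }Q(g)\equiv rc\bmod r.$$
Such a $g$ exists on every $S$. Indeed, Lemma \ref{lem_Gauss} with $h=0$ shows that $Q$ takes each value at least $r^{21}-r^{10}$ times, while at most $r^{20}$ gerbes are essentially trivial. By Theorem \ref{thm_Euler} the choice of $g$ does not matter, and by \S\ref{subsec_walls} any polarization may be used. The series of \cite{J} are
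$$Z_{{\rm opt},m}=\sum_{c\in\frac1r\zz}\vw_{\rm opt}(c)\,e^{2\pi imc}q^c,\qquad
Z'=Z_0+\sum_{g\neq0}\sum_{m=0}^{r-1}e^{\pi i\frac{r-1}rmg^2}Z_{{\rm opt},m}.$$

\begin{cor}
We have $Z'=\widehat Z_0$. Thus $Z'$ is given by Theorem \ref{thm_main}(2), and it is S-dual to $Z_0$.
\end{cor}

\begin{proof}
Theorem \ref{thm_Euler} gives $Z_{{\rm opt},m}=\frac1rq^rG_m$. Also $e^{\pi i\frac{r-1}rmg^2}=\zeta^{-mQ(g)}$. So the inner sum in $Z'$ is $Z_g$, by Theorem \ref{thm_main}(1).
\end{proof}

\begin{rmk}
There is also a formula in \cite{J} with $r^{\rho-1}$ in place of $r^{10}$, where $\rho$ is the Picard number. It results from a different bookkeeping, which adds to $Z_0$ the series $\frac1rq^r\sum_mG_m$ for each of the $r^\rho-1$ nontrivial essentially trivial gerbes, and $Z_{{\rm opt},0}$ for each optimal one. When each gerbe contributes its own series $Z_g$, as here and in \cite{JK}, the Picard number does not appear.
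\end{rmk}

\begin{thebibliography}{BGJK}

\bibitem[Bo]{Bo} A. Bottini, \emph{Stable sheaves on K3 surfaces via wall-crossing}, arXiv:2103.09661.

\bibitem[BGJK]{BGJK} D. van Bree, A. Gholampour, Y. Jiang and M. Kool, \emph{A virtual $\mathrm{PGL}_r$-$\mathrm{SL}_r$ correspondence for projective surfaces}, arXiv:2308.02288.

\bibitem[CS]{CS} J.-L. Colliot-Th\'el\`ene and A. N. Skorobogatov, \emph{The Brauer-Grothendieck group}, Springer, 2021.

\bibitem[Go]{Go} L. G\"ottsche, \emph{The Betti numbers of the Hilbert scheme of points on a smooth projective surface}, Math. Ann. 286 (1990).

\bibitem[GH]{GH} L. G\"ottsche and D. Huybrechts, \emph{Hodge numbers of moduli spaces of stable bundles on K3 surfaces}, Internat. J. Math. 7 (1996), arXiv:alg-geom/9408001.

\bibitem[Hu]{Hu} D. Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem[HL]{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

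\bibitem[J]{J} Y. Jiang, \emph{Counting twisted sheaves and S-duality}, arXiv:1909.04241.

\bibitem[JK]{JK} Y. Jiang and M. Kool, \emph{Twisted sheaves and $\SU(r)/\zz_r$ Vafa-Witten theory}, arXiv:2006.10368.

\bibitem[JT]{JT} Y. Jiang and H.-H. Tseng, \emph{A proof of all ranks S-duality conjecture for K3 surfaces}, arXiv:2003.09562.

\bibitem[KY]{KY} T. Kawai and K. Yoshioka, \emph{String partition functions and infinite products}, Adv. Theor. Math. Phys. 4 (2000).

\bibitem[LL]{LL} J. M. F. Labastida and C. Lozano, \emph{The Vafa-Witten theory for gauge group $\SU(N)$}, Adv. Theor. Math. Phys. 3 (1999).

\bibitem[Li]{Li} M. Lieblich, \emph{Moduli of twisted sheaves}, Duke Math. J. 138 (2007).

\bibitem[Ma]{Ma} E. Markman, \emph{Brill-Noether duality for moduli spaces of sheaves on K3 surfaces}, J. Algebraic Geom. 10 (2001).

\bibitem[MT]{MT} D. Maulik and R. P. Thomas, \emph{Sheaf counting on local K3 surfaces}, arXiv:1806.02657.

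\bibitem[Mu]{Mu} S. Mukai, \emph{Symplectic structure of the moduli space of sheaves on an abelian or K3 surface}, Invent. Math. 77 (1984).

\bibitem[Si]{Si} C. Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety I}, Publ. Math. IH\'ES 79 (1994).

\bibitem[TT]{TT} Y. Tanaka and R. P. Thomas, \emph{Vafa-Witten invariants for projective surfaces II: semistable case}, Pure Appl. Math. Q. 13 (2017), arXiv:1702.08488.

\bibitem[VW]{VW} C. Vafa and E. Witten, \emph{A strong coupling test of S-duality}, Nuclear Phys. B 431 (1994).

\bibitem[Y1]{Y1} K. Yoshioka, \emph{Some examples of Mukai's reflections on K3 surfaces}, J. Reine Angew. Math. 515 (1999).

\bibitem[Y2]{Y2} K. Yoshioka, \emph{Moduli spaces of twisted sheaves on a projective variety}, Adv. Stud. Pure Math. 45 (2006), arXiv:math/0411538.

\end{thebibliography}

\end{document}
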